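# Gluing and cutting cluster tilting subcategories of perverse schobers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ proved that cluster tilting subcategories glue along a perverse schober on a ribbon graph without 1-valent vertices. We remove the hypothesis on valency and extend the theorem to complete cotorsion pairs. We also prove a converse: under a necessary and sufficient condition, automatic in Christ's setting, every global cluster tilting subcategory restricts to local ones, and restriction is left inverse to gluing. As an application, we construct cluster tilting objects for punctured surfaces with boundary in all ADE types.

## 1. Introduction

### Setting

Ambient categories are stable ∞-categories, and functors between them are exact. We write $\operatorname{map}$ for mapping spectra and $\operatorname{Hom}=\pi_0\operatorname{map}$. The symbol $\operatorname{add}$ denotes closure under finite sums and summands; a subcategory closed under these is *additive*. A functor is *dominant* if every object of its target is a summand of an object in its image.

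A functor $F:\mathcal D\to\mathcal Q$ induces an exact structure on $\mathcal D$. Call a morphism *null* if $F$ sends it to zero. A triangle $Y\to E\to X\xrightarrow{\delta}Y[1]$ is a *conflation* if $\delta$ is null. Let $\mathbb E(X,Y)$ be the group of null morphisms $X\to Y[1]$.

A (complete) *cotorsion pair* is a pair $(\mathcal U,\mathcal V)$ of additive subcategories such that:

- **(C1)** $\mathbb E(\mathcal U,\mathcal V)=0$;
- **(C2)** every $X$ has a conflation $V\to U\to X$ with $U\in\mathcal U$, $V\in\mathcal V$;
- **(C3)** every $X$ has a conflation $X\to V\to U$ with $U\in\mathcal U$, $V\in\mathcal V$.

A subcategory $\mathcal T$ is *cluster tilting* if $(\mathcal T,\mathcal T)$ is a cotorsion pair. This is the definition in [C1]. An object $T$ is cluster tilting if $\operatorname{add}T$ is. By *Hom-finite* we mean linear over a field, idempotent complete, and with finite-dimensional Hom spaces. In that case $|\mathcal T|$ is the number of isomorphism classes of indecomposables in $\mathcal T$, and $|T|=|\operatorname{add}T|$.

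Let $\mathbf G$ be a finite connected ribbon graph spanning a marked surface, with a marked point on every boundary component. Loops and 1-valent vertices are allowed. Let $\mathcal F$ be a $\mathbf G$-parametrized perverse schober [C1, §3.2]. Each halfedge $h$, lying at a vertex $v$ and in an edge $e$, gives a functor $\mathcal F_h:\mathcal F(v)\to\mathcal F(e)$.

The stalk $\mathcal F(v)$ has the exact structure induced by all the $\mathcal F_h$ at $v$. The category of global sections $\mathcal H=\lim\mathcal F$ has the exact structure induced by evaluation at the external edges. Write $\operatorname{ind}_x$ for the left adjoint of $\operatorname{ev}_x:\mathcal H\to\mathcal F(x)$, and put
$$\operatorname{Glue}((\mathcal T_v)_v)=\operatorname{add}\bigcup_v\operatorname{ind}_v\mathcal T_v,\qquad \operatorname{Cut}(\mathcal S)=(\operatorname{add}\operatorname{ev}_v\mathcal S)_v,\qquad \mathcal E=\operatorname{add}\bigcup_e\operatorname{ind}_e\mathcal F(e).$$

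### Previous results

The strongest general gluing result I know is the following.

**Theorem (Christ [C1, Theorem 1]).** *If $\mathbf G$ has no 1-valent vertices and every $\mathcal T_v\subset\mathcal F(v)$ is cluster tilting, then $\operatorname{Glue}((\mathcal T_v)_v)$ is cluster tilting. The same holds for right induction.*

Christ shows for all $\mathbf G$ that the induction functors exist and that $\mathcal H$ is Frobenius. His proof of (C1), however, uses direct sum decompositions of $\operatorname{ev}_w\operatorname{ind}_v$ that can fail when there are 1-valent vertices.

Together with the work of Keller and Liu on the triangle [KL], his theorem gives cluster tilting objects for unpunctured surfaces in all ADE types [C2]. Punctures are treated in [C1, §5.4] in type $A_1$, and the other types are posed as an open problem in [C1, §1.4]. The later paper [CC] constructs silting and simple-minded collections for the particular schobers attached to weaves.

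### New results

Consider the condition

**(D)** $\mathcal F_h$ is dominant for every halfedge $h$ of an internal edge.

This is automatic at vertices of valency at least 2, so it always holds in the setting of Christ's theorem.

**Theorem A.** *Let $\mathbf G$ and $\mathcal F$ be as above, with no restriction on valencies.*

1. *If every $\mathcal T_v$ is cluster tilting, then $\operatorname{Glue}((\mathcal T_v)_v)$ is cluster tilting.*
2. *Assume (D). For **every** cluster tilting $\mathcal S\subset\mathcal H$, all members of $\operatorname{Cut}(\mathcal S)$ are cluster tilting. Hence $\mathcal H$ has a cluster tilting subcategory (or object) if and only if every $\mathcal F(v)$ has one.*
3. *Assume (D). Then $\operatorname{Glue}$ is a bijection from families of local cluster tilting subcategories onto the cluster tilting subcategories of $\mathcal H$ containing $\mathcal E$. Its inverse is $\operatorname{Cut}$.*
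4. *Assume (D), that $\mathcal F$ is linear with Hom-finite stalks, and that the $\mathcal T_v$ are cluster tilting with $|\mathcal T_v|<\infty$. Then*
$$|\operatorname{Glue}((\mathcal T_v)_v)|=\sum_v|\mathcal T_v|-\sum_{e\text{ internal}}|\mathcal F(e)|.$$
5. *Condition (D) is necessary: it holds as soon as, for a single $\mathcal S\subset\mathcal H$, all members of $\operatorname{Cut}(\mathcal S)$ are cluster tilting.*

*Parts 1–3 hold more generally for cotorsion pairs, where "containing $\mathcal E$" means $\mathcal E\subset\mathcal U\cap\mathcal V$. All parts also hold for right induction.*

Parts 1–4 follow from Theorem 4.1, a statement about pullbacks of stable ∞-categories that involves no surface. We give two applications.

Let $I$ be an ADE diagram of rank $r$ with $\nu$ positive roots. Let $\mathcal C_I$ be the singularity category of the complete Kleinian singularity of type $I$ over $\mathbb C$. Take a marked surface with $m$ boundary marked points and any number of punctures, other than an unpunctured monogon or digon. Let $\chi$ be its Euler characteristic after removing the punctures. Choose $\mathbf G$ with a 1-valent vertex at each puncture and all other vertices trivalent. Such a graph is dual to a triangulation in which each puncture lies inside a self-folded triangle.

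**Theorem B.** *There is a dominant spherical functor $\mathcal W_I\to\mathcal C_I$, where $\mathcal W_I$ is the singularity category of an isolated threefold singularity, with the following property. Let $\mathcal F$ be any $\mathbb C$-linear schober on $\mathbf G$ with generic stalk $\mathcal C_I$ that is given by this functor at the punctures and is nonsingular elsewhere. Then $\mathcal H$ has a cluster tilting object $T$ with*
$$|T|=m(\nu+r)-\chi\,(2\nu+r).$$

For a group $\mathsf G$ of type $I$ with maximal unipotent subgroup $\mathsf U$, this number is $m\dim(\mathsf G/\mathsf U)-\chi\dim\mathsf G$. That is the dimension of the Fock–Goncharov $\mathcal A$-space of the punctured surface [FG]. Theorem B thus supplies schobers and cluster tilting objects of the expected size for Christ's problem. I do not identify their ice quivers or compare $\mathcal H$ with a Higgs category.

Christ also asks for which $\mathcal N$ the arrow category $\operatorname{Ar}(\mathcal N)=\operatorname{Fun}(\Delta^1,\mathcal N)$ has a cluster tilting object [C1, §1.2]. We give a criterion in the Hom-finite case, valid on every triangulated surface. Call a module $U$ over a finite-dimensional self-injective algebra *cluster tilting* if $\operatorname{add}U=\{Y:\operatorname{Ext}^1(U,Y)=0\}$. Modules are finitely generated throughout.

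**Theorem C.** *Let $\mathcal F$ be a nonsingular schober on a trivalent $\mathbf G$, with Hom-finite generic stalk $\mathcal N$. Then $\mathcal H$ has a cluster tilting object if and only if $\mathcal N=\operatorname{add}Z$ for some $Z$ and the self-injective algebra $\operatorname{End}(Z)$ has a cluster tilting module.*

The main new ingredient is Lemma 4.2. We prove it by realizing gluing as lax gluing followed by passage to a kernel, an algebraic form of stop removal (compare [Sy]). Our proof that (C2) is preserved by gluing follows [C1, §5.2]. Part 3 of Theorem A is in the spirit of Iyama–Yoshino reduction [IY].

## 2. Preliminaries

### Spherical functors

A functor $F$ with right adjoint $F^R$ is *spherical* if its twist $C=\operatorname{cof}(\mathrm{id}\to F^RF)$ and cotwist $T=\operatorname{fib}(FF^R\to\mathrm{id})$ are equivalences. We use this notion in the following form.

A *spherical datum* for $F:\mathcal D\to\mathcal Q$ consists of a functor $L:\mathcal Q\to\mathcal D$, an autoequivalence $\Theta$ of $\mathcal Q$, and a cofiber sequence
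$$\mathrm{id}\xrightarrow{u}FL\xrightarrow{c}\Theta$$
such that the following maps are equivalences for all $X$ and $Z$:

- **(S1)** $\operatorname{map}(LZ,X)\to\operatorname{map}(Z,FX)$, $\ g\mapsto Fg\circ u$;
- **(S2)** $\operatorname{map}(X,LZ)\to\operatorname{map}(FX,\Theta Z)$, $\ g\mapsto c\circ Fg$.

Thus $L\dashv F\dashv L\Theta^{-1}$. The notion is self-dual: $(L\Theta^{-1},\Theta^{-1})$ is a spherical datum for $F^{\mathrm{op}}$.

**Lemma 2.1** (compare [AL]). *A spherical functor has a spherical datum with $\Theta=T^{-1}$.*

*Proof.* Let $\iota:T\to FF^R$ and $\kappa:F^RF\to C$ be the canonical maps. By the triangle identities, $F\kappa\circ\iota F$ and $\kappa F^R\circ F^R\iota$ are invertible. Define
$$a_{Z,Y}:\operatorname{Hom}(F^RZ,Y)\to\operatorname{Hom}(TZ,FY),\qquad g\mapsto Fg\circ\iota,$$
$$b_{Z,Y}:\operatorname{Hom}(Z,FY)\to\operatorname{Hom}(F^RZ,CY),\qquad f\mapsto\kappa\circ F^Rf.$$
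Naturality gives
$$b_{TZ,Y}\,a_{Z,Y}(g)=Cg\circ(\kappa F^R\circ F^R\iota),\qquad a_{Z,CY}\,b_{Z,Y}(f)=(F\kappa\circ\iota F)\circ Tf.$$
Both composites are bijective, and $C$ is essentially surjective. So every $a_{Z,Y}$ is bijective.

Put $L=F^RT^{-1}$ and precompose $T\to FF^R\to\mathrm{id}$ with $T^{-1}$. Then (S1) is the bijectivity of $a$, and (S2) is the adjunction $F\dashv F^R$. ∎

Suppose $F=(f,b):\mathcal D\to\mathcal P\times\mathcal M$ has a spherical datum. Its *corner* is the composite
$$\theta:\mathcal P\hookrightarrow\mathcal P\times\mathcal M\xrightarrow{\Theta}\mathcal P\times\mathcal M\to\mathcal P.$$
The functor $l=L|_{\mathcal P}$ is left adjoint to $f$, and its unit lies in a cofiber sequence
$$\mathrm{id}\to fl\to\theta.\tag{1}$$
The corner of $\Theta^{-1}$ is right adjoint to $\theta$. So nilpotence of a corner, or of a composite of two corners, is preserved on passing to opposite categories.

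### Exact structures

Let $F:\mathcal D\to\mathcal Q$ have a left adjoint $F^L$ and a right adjoint $F^R$. A morphism is a *deflation*, that is, the second map of a conflation, exactly when $F$ sends it to a split epimorphism.

Null maps out of $F^LZ$ vanish by adjunction, and each counit $F^LFX\to X$ is a deflation. So there are enough projectives, and they form $\operatorname{add}F^L\mathcal Q$. Dually there are enough injectives, and they form $\operatorname{add}F^R\mathcal Q$. If these classes agree, $\mathcal D$ is *Frobenius*, and we denote the class by $\operatorname{Proj}\mathcal D$. This holds whenever $F$ has a spherical datum.

For a cotorsion pair, splitting the conflations in (C2) and (C3) shows that
$$\mathcal U=\{X:\mathbb E(X,\mathcal V)=0\},\qquad \mathcal V=\{X:\mathbb E(\mathcal U,X)=0\}.\tag{2}$$
In a Frobenius category, both classes therefore contain the projectives. Also, two cotorsion pairs with $\mathcal U\subset\mathcal U'$ and $\mathcal V\subset\mathcal V'$ are equal.

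**Lemma 2.2** (Salce's argument). *If $\mathcal D$ is Frobenius and $\operatorname{Proj}\mathcal D\subset\mathcal V$, then (C2) implies (C3).*

*Proof.* Take conflations $X\to P\to X'$, with $P\in\operatorname{Proj}\mathcal D$, and $V\to U\to X'$. The pullback $E=P\times_{X'}U$ lies in conflations $X\to E\to U$ and $V\to E\to P$. The second splits, so $E\in\mathcal V$. ∎

## 3. Lax gluing and kernels

The first lemma is a version of Barbacovi's theorem on composing spherical twists [Ba].

**Lemma 3.1.** *Let $F_i:\mathcal D_i\to\mathcal Q$, $i=1,2$, have spherical data $(L_i,\Theta_i,u_i,c_i)$. Let $\mathcal L$ be the category of triples $(A_1,A_2,\phi:F_1A_1\to F_2A_2)$. Then*
$$\Phi:\mathcal L\to\mathcal Q,\qquad(A_1,A_2,\phi)\mapsto\operatorname{fib}\phi,$$
*has a spherical datum with $\Theta=\Theta_2\Theta_1[-1]$.*

*Proof.* Mapping spectra in $\mathcal L$ are the pullbacks
$$\operatorname{map}(A_1,B_1)\times_{\operatorname{map}(F_1A_1,F_2B_2)}\operatorname{map}(A_2,B_2).$$
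The same formula, without the $F_i$, holds in $\operatorname{Ar}(\mathcal Q)$.

Write $Z'=\Theta_1Z$ and $Z''=\Theta_2Z'$, and set $LZ=(L_1Z,L_2Z',u_2c_1)$. There are natural morphisms in $\operatorname{Ar}(\mathcal Q)$:
$$(Z\to0)\longrightarrow c_1\xrightarrow{(\mathrm{id},u_2)}u_2c_1\xrightarrow{(c_1,\mathrm{id})}u_2\longrightarrow(0\to Z'').\tag{3}$$
The outer morphisms are the bicartesian squares of the two given cofiber sequences, so they induce equivalences on fibers. The sequence $\operatorname{fib}c_1\to\operatorname{fib}(u_2c_1)\to\operatorname{fib}u_2$ is therefore a natural cofiber sequence $Z\to\Phi LZ\to Z''[-1]$.

Let $X=(A_1,A_2,\phi)$. We have $\operatorname{map}(Z,\Phi X)=\operatorname{map}((Z\to0),\phi)$. By the first half of (3), the map (S1) is obtained by taking pullbacks of the rows of
$$\begin{array}{ccccc}
\operatorname{map}(L_1Z,A_1)&\to&\operatorname{map}(F_1L_1Z,F_2A_2)&\leftarrow&\operatorname{map}(L_2Z',A_2)\\
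\downarrow&&\downarrow&&\downarrow\\
\operatorname{map}(Z,F_1A_1)&\to&\operatorname{map}(Z,F_2A_2)&\leftarrow&0.
\end{array}$$
The left vertical map is an equivalence by (S1) for $F_1$. The right square is cartesian, because (S1) for $F_2$ identifies its top right entry with $\operatorname{map}(Z',F_2A_2)$. This proves (S1).

Likewise $\operatorname{map}(\Phi X,Z''[-1])=\operatorname{map}(\phi,(0\to Z''))$. By the second half of (3), the map (S2) is obtained from
$$\begin{array}{ccccc}
\operatorname{map}(A_1,L_1Z)&\to&\operatorname{map}(F_1A_1,F_2L_2Z')&\leftarrow&\operatorname{map}(A_2,L_2Z')\\
\downarrow&&\downarrow&&\downarrow\\
0&\to&\operatorname{map}(F_1A_1,Z'')&\leftarrow&\operatorname{map}(F_2A_2,Z'').
\end{array}$$
The right vertical map is an equivalence by (S2) for $F_2$. The left square is cartesian, because (S2) for $F_1$ identifies its top left entry with $\operatorname{map}(F_1A_1,Z')$. This proves (S2). ∎

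**Lemma 3.2.** *Let $\Phi=(g,b):\mathcal L\to\mathcal P\times\mathcal M$ have a spherical datum whose corner satisfies $\theta^n=0$. Let $\mathcal H=\{X:gX=0\}$, and define null maps using $\Phi$.*

1. *The inclusion $\mathcal H\subset\mathcal L$ has a left adjoint $\pi$.*
2. *For $X\in\mathcal H$ and $Y\in\mathcal L$, every null map $X\to\pi Y$ lifts along the unit to a null map $X\to Y$.*
3. *$\mathcal H$ is Frobenius.*

*Proof.* 1. Let $Y'$ be the cofiber of the counit $lgY\to Y$. The map $glgY\to gY$ has the unit as a section, so (1) gives $gY'\cong\theta gY[1]$. Iterating $n$ times gives a triangle
$$K\to Y\to\pi Y\to K[1]$$
in which $\pi Y\in\mathcal H$ and $K$ is a finite iterated extension of objects $lZ$, $Z\in\mathcal P$. Since $\operatorname{map}(lZ,\mathcal H)=0$, the map $Y\to\pi Y$ is a reflection into $\mathcal H$.

2. Let $X\in\mathcal H$ and $Z\in\mathcal P$. Then $\operatorname{map}(\Phi X,Z)=0$, because $\Phi X\in\mathcal M$. So $c$ induces an equivalence $\operatorname{map}(\Phi X,\Phi lZ)\simeq\operatorname{map}(\Phi X,\Theta Z)$. By (S2), the map $\operatorname{map}(X,lZ)\to\operatorname{map}(\Phi X,\Phi lZ)$ is then an equivalence. Passing to extensions gives
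$$\Phi:\operatorname{map}(X,K)\xrightarrow{\ \sim\ }\operatorname{map}(\Phi X,\Phi K).\tag{4}$$

Let $\alpha:X\to\pi Y$ be null. Its composite to $K[1]$ is null, hence zero by (4). So $\alpha$ lifts to some $\gamma:X\to Y$. Since $\Phi\alpha=0$, the map $\Phi\gamma$ factors through a map $\Phi X\to\Phi K$. By (4), this comes from a map $X\to K$. Subtracting the composite $X\to K\to Y$ from $\gamma$ gives a null lift.

3. The functor $\Phi|_{\mathcal H}$ has left adjoint $\pi L$. Null maps into $LZ$ vanish by (S2), so each $\pi LZ$ is injective by part 2. Hence projectives are injective. The hypotheses are self-dual, so $\Phi|_{\mathcal H}$ also has a right adjoint, and injectives are projective. ∎

## 4. Gluing and cutting along a pullback

For $i=1,2$, let $F_i=(f_i,b_i):\mathcal D_i\to\mathcal P\times\mathcal M_i$ have a spherical datum with corner $\theta_i$. Let $l_i$ be the left adjoint of $f_i$. Assume:

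**(N)** Some power of $\theta_2\theta_1$ is zero.

These hypotheses are self-dual and symmetric in the two indices. Put
$$\mathcal D=\mathcal D_1\times\mathcal D_2,\qquad\mathcal H=\mathcal D_1\times_{\mathcal P}\mathcal D_2,\qquad j=(j_1,j_2):\mathcal H\to\mathcal D,\qquad k=f_1j_1\simeq f_2j_2.$$
Give $\mathcal D$ the exact structure induced by $F_1\times F_2$. Give $\mathcal H$ the one induced by $\partial=(b_1j_1,b_2j_2)$.

**Theorem 4.1.** *The category $\mathcal H$ is Frobenius, and $j$ has a left adjoint $\operatorname{ind}$. Write $\operatorname{Glue}=\operatorname{add}\operatorname{ind}$, $\operatorname{Cut}=\operatorname{add}j$ and $\mathcal E=\operatorname{Glue}(\operatorname{Proj}\mathcal D)$.*

1. *$\operatorname{Glue}$ sends cotorsion pairs in $\mathcal D$ to cotorsion pairs in $\mathcal H$.*

*If $f_1$ and $f_2$ are dominant, then also:*

2. *$\operatorname{Cut}$ sends cotorsion pairs in $\mathcal H$ to cotorsion pairs in $\mathcal D$.*
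3. *These operations are inverse bijections between the cotorsion pairs in $\mathcal D$ and the cotorsion pairs $(\mathcal U,\mathcal V)$ in $\mathcal H$ with $\mathcal E\subset\mathcal U\cap\mathcal V$.*
4. *Suppose $\mathcal D$ and $\mathcal P$ are Hom-finite and the $f_i$ are linear. If $\mathcal T\subset\mathcal D$ is cluster tilting with $|\mathcal T|<\infty$, then $|\operatorname{Glue}\mathcal T|=|\mathcal T|-|\mathcal P|$.*

**Lemma 4.2.** *The category $\mathcal H$ is Frobenius, and $j$ has a left adjoint $\operatorname{ind}$, with unit $\eta$. For $X\in\mathcal H$, $B\in\mathcal D$ and every null map $\alpha:X\to\operatorname{ind}B$, there is a null map $\beta:jX\to B$ with*
$$j\alpha=\eta_B\circ\beta.$$

*Proof.* Regard both $F_i$ as functors to $\mathcal Q=\mathcal P\times\mathcal M_1\times\mathcal M_2$ by adding a zero component. Their spherical data extend: on the added factor, take $L_i=0$ and $\Theta_i=[1]$.

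Form $\Phi:\mathcal L\to\mathcal Q$ as in Lemma 3.1. We have $\Theta_1\mathcal P\subset\mathcal P\times\mathcal M_1$ and $\Theta_2\mathcal M_1\subset\mathcal M_1$. So the corner of $\Phi$ at $\mathcal P$ is $\theta_2\theta_1[-1]$, which is nilpotent.

The kernel of the $\mathcal P$-component of $\Phi$ consists of the triples for which $f_1A_1\to f_2A_2$ is invertible. It is therefore $\mathcal H$. On it, $\Phi=(0,b_1j_1,b_2j_2[-1])$ has the same null maps as $\partial$. So Lemma 3.2 applies, and $\mathcal H$ is Frobenius.

Let $B=(0,B_2)$ and $\widetilde B=(0,B_2,0)\in\mathcal L$. For $X=(A_1,A_2,\phi)$ we have $\operatorname{map}(\widetilde B,X)=\operatorname{map}(B_2,A_2)$. Hence $\operatorname{ind}B$ exists and equals $\pi\widetilde B$. The unit $\eta_B$ is the pair of maps underlying $\widetilde B\to\pi\widetilde B$.

By Lemma 3.2, $\alpha$ lifts to a map $\gamma:X\to\widetilde B$ with $\Phi\gamma=0$. Its underlying pair $\beta=(0,\gamma_2)$ satisfies $j\alpha=\eta_B\beta$. Moreover, $F_2\gamma_2$ is the composite
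$$F_2A_2\to\operatorname{cof}\phi\xrightarrow{\Phi\gamma[1]}F_2B_2,$$
which vanishes. So $\beta$ is null.

The case $B=(B_1,0)$ follows by exchanging the indices, and the general case by taking direct sums. ∎

We write $\operatorname{ind}(B_1,B_2)=\operatorname{ind}_1B_1\oplus\operatorname{ind}_2B_2$.

### Proof of Theorem 4.1(1)

Let $(\mathcal U,\mathcal V)$ be a cotorsion pair in $\mathcal D$. By (2), both glued classes contain $\mathcal E$.

**(C1).** Let $A\in\mathcal U$ and $B\in\mathcal V$, and let $\alpha:\operatorname{ind}A\to\operatorname{ind}B[1]$ be null. By Lemma 4.2, its adjoint is
$$j\alpha\circ\eta_A=\eta_{B[1]}\circ\beta\circ\eta_A$$
with $\beta$ null. Since $\beta\eta_A\in\mathbb E(A,B)=0$, we get $\alpha=0$.

**(C2).** For $X,Y\in\mathcal H$ we have, naturally in $Y$,
$$\operatorname{map}(X,Y)=\operatorname{map}(j_1X,j_1Y)\times_{\operatorname{map}(kX,kY)}\operatorname{map}(j_2X,j_2Y).\tag{5}$$
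The functor $\operatorname{map}(kX,k-)$ is corepresented by
$$E_X=\operatorname{ind}_1l_1kX\simeq\operatorname{ind}_2l_2kX\in\mathcal E.$$
By the Yoneda lemma, (5) gives a triangle
$$E_X\longrightarrow\operatorname{ind}jX\xrightarrow{\text{counit}}X.\tag{6}$$
Up to sign, the components of the first map are $\operatorname{ind}_i\epsilon_i$, where $\epsilon_i:l_if_ij_iX\to j_iX$ is the counit.

Choose a conflation $V\to U\xrightarrow{q}jX\xrightarrow{\delta}V[1]$ as in (C2). Let $\tilde q$ be the composite $\operatorname{ind}U\to\operatorname{ind}jX\to X$. Since $j\tilde q\circ\eta_U=q$, the map $\partial\tilde q$ is a split epimorphism. So $\tilde q$ is a deflation.

The octahedral axiom gives a triangle
$$\operatorname{ind}V\to\operatorname{fib}\tilde q\to E_X\to\operatorname{ind}V[1],$$
whose last map has components $\pm\operatorname{ind}_i(\delta_i\epsilon_i)$. Each $\delta_i\epsilon_i$ is a null map out of a projective, so it vanishes. Hence $\operatorname{fib}\tilde q\cong\operatorname{ind}V\oplus E_X$, which lies in $\operatorname{Glue}\mathcal V$.

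**(C3).** The left adjoint of $\partial$ is $\operatorname{ind}\circ(b_1^L\times b_2^L)$. Thus $\operatorname{Proj}\mathcal H\subset\mathcal E\subset\operatorname{Glue}\mathcal V$, and Lemma 2.2 applies. ∎

### Proof of Theorem 4.1(2)

If a dominant functor $f$ has a left adjoint, then each unit map is a split monomorphism. Indeed, a split monomorphism $Z\to fA$ factors through the unit of $Z$. So (1) gives
$$f_il_iZ\cong Z\oplus\theta_iZ.\tag{7}$$

We first show that **$j$ is dominant**. Given $A_1\in\mathcal D_1$, put
$$Z_0=f_1A_1,\quad Z_1=\theta_2Z_0,\quad Z_2=\theta_1Z_1,\quad Z_3=\theta_2Z_2,\quad\dots$$
By (N), only finitely many of these are nonzero. Set
$$A_1'=A_1\oplus l_1Z_1\oplus l_1Z_3\oplus\cdots,\qquad A_2'=l_2Z_0\oplus l_2Z_2\oplus\cdots.$$
By (7), $f_1A_1'\cong\bigoplus_nZ_n\cong f_2A_2'$. So $(A_1',A_2')$ lies in the image of $j$, and it has $(A_1,0)$ as a summand. The same argument applies to $(0,A_2)$. Hence $j$ is dominant, and every $\eta_B$ is a split monomorphism.

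Now let $(\mathcal U,\mathcal V)$ be a cotorsion pair in $\mathcal H$.

**(C1).** Let $U\in\mathcal U$ and $V\in\mathcal V$, and let $\beta:jU\to jV[1]$ be null. Since $f_1\beta_1=0=f_2\beta_2$, the long exact sequence of (5) gives $\alpha:U\to V[1]$ with $j\alpha=\beta$. Then $\partial\alpha=(b_1\beta_1,b_2\beta_2)=0$. So $\alpha=0$, and hence $\beta=0$.

**(C3).** For $B\in\mathcal D$, choose a conflation
$$\operatorname{ind}B\to V\to U\xrightarrow{\delta}\operatorname{ind}B[1].$$
By Lemma 4.2, $j\delta=\eta_{B[1]}\beta$ with $\beta\in\mathbb E(jU,B)$. Let $B\to E\to jU$ be the conflation with connecting map $\beta$. Split $\eta_B$ to write $j\operatorname{ind}B=B\oplus B'$. Then $j\delta=(\beta,0)$, so $jV\cong E\oplus B'$. Hence $E\in\operatorname{Cut}\mathcal V$.

**(C2).** This is (C3) for the opposite categories, which satisfy the same hypotheses. ∎

### Proof of Theorem 4.1(3)

Every $B\in\mathcal D$ is a summand of $j\operatorname{ind}B$. So a cotorsion pair in $\mathcal D$ is contained termwise in its image under $\operatorname{Cut}\circ\operatorname{Glue}$. That image is a cotorsion pair, so the two are equal by (2).

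Put $\mathcal Y=\operatorname{Glue}\mathcal D$. Applying part 1 to $(\operatorname{Proj}\mathcal D,\mathcal D)$ and $(\mathcal D,\operatorname{Proj}\mathcal D)$ shows that $(\mathcal E,\mathcal Y)$ and $(\mathcal Y,\mathcal E)$ are cotorsion pairs.

Let $(\mathcal U,\mathcal V)$ be a cotorsion pair in $\mathcal H$ with $\mathcal E\subset\mathcal U\cap\mathcal V$. Then $\mathbb E(\mathcal U,\mathcal E)=0=\mathbb E(\mathcal E,\mathcal V)$, so $\mathcal U,\mathcal V\subset\mathcal Y$ by (2). The counit $\operatorname{ind}jX\to X$ splits for $X$ in the image of $\operatorname{ind}$, hence for all $X\in\mathcal Y$. So $(\mathcal U,\mathcal V)$ is contained termwise in its image under $\operatorname{Glue}\circ\operatorname{Cut}$. Again the two pairs are equal. ∎

### Proof of Theorem 4.1(4)

The pullback $\mathcal H$ is Hom-finite, so $\mathcal H$, $\mathcal D$ and $\mathcal P$ are Krull–Schmidt. Let $\mathcal S=\operatorname{Glue}\mathcal T$, so that $j\mathcal S\subset\mathcal T$ by part 3. Write $K_0^\oplus$ for the split Grothendieck group, which is free on the indecomposables. It suffices to prove exactness of
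$$0\to K_0^\oplus(\mathcal S)\xrightarrow{\ j\ }K_0^\oplus(\mathcal T)\xrightarrow{f_1-f_2}K_0^\oplus(\mathcal P)\to0.$$
The composite of the two maps is zero. Define $s:K_0^\oplus(\mathcal T)\to K_0^\oplus(\mathcal S)$ by
$$s[A]=[\operatorname{ind}A]-[\operatorname{ind}_1l_1f_1A_1].$$

The triangle (6) splits after applying $j$, so it is a conflation. For $X\in\mathcal S$ it splits by (C1). Thus $sj=\mathrm{id}$, and $j$ is injective.

If $A\in\mathcal T$ satisfies $f_1A_1\cong f_2A_2$, then $A=jX$ for some $X\in\mathcal H$. Applying $j$ to (6) gives $js[A]=[A]$. Now let $[A]-[B]$ lie in the kernel of $f_1-f_2$. Add to both $A$ and $B$ a complement of $B$ in $j\operatorname{ind}B\in\mathcal T$. After this, $f_1B_1\cong f_2B_2$, and hence $f_1A_1\cong f_2A_2$ by Krull–Schmidt. So $[A]-[B]$ lies in the image of $j$.

Finally, the projectives $l_iZ$ lie in $\mathcal T$. By (7) and (N), in the cokernel of $f_1-f_2$ we have
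$$[Z]=-[\theta_1Z]=[\theta_2\theta_1Z]=\dots=0.\qquad∎$$

## 5. Proof of Theorem A

Let $\rho$ send a halfedge to its cyclic successor at its vertex. Let $\tau$ exchange the two halves of each internal edge and fix the external halfedges. The cycles of $\tau\rho$ correspond to the boundary components of the surface. Each component has a marked point, so **every cycle of $\tau\rho$ contains an external halfedge**.

Write $\mathcal N_h$ for the target of $\mathcal F_h$. We use two properties of schobers [C1, §3.2]:

- The functor $F_v=(\mathcal F_h)_h:\mathcal F(v)\to\prod_{h\text{ at }v}\mathcal N_h$ is spherical.
- If $v$ has valency at least 2, each $\mathcal F_h^R$ is fully faithful, and $\mathcal F_h\mathcal F_{h'}^R=0$ unless $h'\in\{h,\rho h\}$.

So the cotwist of $F_v$ sends $\mathcal N_{\rho h}$ to $\mathcal N_h$, and its inverse sends $\mathcal N_h$ to $\mathcal N_{\rho h}$. This also holds, trivially, at a 1-valent vertex. Set
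$$\mathcal D_1=\prod_v\mathcal F(v),\qquad\mathcal D_2=\prod_{e\text{ internal}}\mathcal F(e),$$
$$\mathcal P=\prod_{h\text{ internal}}\mathcal N_h,\qquad\mathcal M_1=\prod_{h\text{ external}}\mathcal N_h,\qquad\mathcal M_2=0.$$
Let $F_1=\prod_vF_v$, and let $f_2$ be the product of the diagonals $\mathcal F(e)\to\mathcal F(e)^2$. Then $\lim\mathcal F=\mathcal D_1\times_{\mathcal P}\mathcal D_2$, and $\partial$ is evaluation at the external edges.

A diagonal is spherical: its twist is the identity and its cotwist exchanges the two factors. Hence $\theta_2\theta_1$ sends $\mathcal N_h$ to $\mathcal N_{\tau\rho h}$ if $\tau\rho h$ is internal, and to zero otherwise. This proves (N). The functor $f_2$ is dominant, and $f_1$ is dominant exactly when (D) holds.

Since $f_2$ is faithful, the only cotorsion pair in $\mathcal D_2$ is $(\mathcal D_2,\mathcal D_2)$. So cotorsion pairs in $\mathcal D$ are the same as families of cotorsion pairs in the $\mathcal F(v)$. Moreover,
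$$\operatorname{ind}_e=\operatorname{ind}_v\mathcal F_h^L,\qquad\operatorname{Proj}\mathcal F(v)=\operatorname{add}\bigcup_{h\text{ at }v}\mathcal F_h^L\mathcal N_h.$$
Therefore $\operatorname{Glue}$, $\operatorname{Cut}$ and $\mathcal E$ of Section 4 agree with those of the introduction.

Parts 1–4 now follow from Theorem 4.1, using $|\mathcal P|=2|\mathcal D_2|$ in part 4. Applying that theorem to the opposite categories gives the statements for right induction.

For part 5, let $e$ be an internal edge. As $\mathbf G$ is connected and has an external edge, some half $h'$ of $e$ lies at a vertex $v'$ of valency at least 2. For $Z\in\mathcal F(e)$, the injective object $\mathcal F_{h'}^RZ$ lies in the cluster tilting subcategory $\operatorname{add}\operatorname{ev}_{v'}\mathcal S$. So $Z\cong\mathcal F_{h'}\mathcal F_{h'}^RZ$ is a summand of some $\operatorname{ev}_eX$. Thus $\operatorname{ev}_e$ is dominant. It factors through $\mathcal F_h$ for both halves $h$ of $e$, which proves (D). ∎

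## 6. Applications

### 6.1. Reduction to modules

**Lemma 6.1.** *Let $\mathcal D$ be Hom-finite and Frobenius, and let $\Pi$ be a finite-dimensional self-injective algebra. Let $K\in\mathcal D$ satisfy $\mathbb E(K,K)=0$, and put $\mathcal Z=\{X:\mathbb E(K,X)=0\}$. Suppose $H:\mathcal Z\to\operatorname{mod}\Pi$ is additive, full and essentially surjective, and that for $X,Y\in\mathcal Z$,*
$$HX=0\iff X\in\operatorname{add}K,\qquad\mathbb E(X,Y)\cong\operatorname{Ext}^1_\Pi(HX,HY).$$
*Let $T\in\mathcal Z$ have $K$ as a summand. Then $T$ is cluster tilting if and only if $HT$ is, and $|T|=|HT|+|K|$.*

*Proof.* We first show that $T$ is cluster tilting if and only if
$$\operatorname{add}T=\{X:\mathbb E(T,X)=0\}.\tag{8}$$
Necessity is (2). Assume (8). Then $\operatorname{add}T$ contains the projectives, so a right $\operatorname{add}T$-approximation $q:T_0\to X$ is a deflation. Let $W$ be its fiber.

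A null map $T\to W[1]$ has zero composite to $T_0[1]$, so it factors through a map $T\to X$. The latter factors through $q$, so the null map is zero. Thus $W\in\operatorname{add}T$, which gives (C2). Lemma 2.2 gives (C3).

Since $H$ is full and indecomposables have local endomorphism rings, $H$ induces a bijection from the indecomposables of $\mathcal Z$ outside $\operatorname{add}K$ to the indecomposable $\Pi$-modules. This gives the count. Both sides of (8) lie in $\mathcal Z$, and they are the preimages under $H$ of $\operatorname{add}HT$ and $\{Y:\operatorname{Ext}^1(HT,Y)=0\}$ respectively. The equivalence follows. ∎

If $\mathcal N=\operatorname{add}Z$ is Hom-finite and $\Pi=\operatorname{End}(Z)$, then $h=\operatorname{Hom}(Z,-)$ identifies the homotopy category of $\mathcal N$ with $\operatorname{proj}\Pi$. The algebra $\Pi$ is self-injective, by Freyd's theorem that finitely presented functors on a triangulated category form a Frobenius abelian category.

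### 6.2. The triangle and Theorem C

At a nonsingular trivalent vertex, a schober has stalk $\operatorname{Ar}(\mathcal N)$. Up to equivalence, its three functors are source, target and fiber.

**Proposition 6.2.** *Let $\mathcal N=\operatorname{add}Z$ be Hom-finite and $\Pi=\operatorname{End}(Z)$. Then Lemma 6.1 applies to $\operatorname{Ar}(\mathcal N)$ with*
$$K=(Z\to0)\oplus(Z\xrightarrow{\mathrm{id}}Z),\qquad\mathcal Z=\operatorname{Ar}(\mathcal N),\qquad H(X_1\xrightarrow{x}X_0)=\operatorname{coker}(hx).$$

*Proof.* The summands of $K$ are the images of $Z$ under the two adjoints of the source functor. So $K$ is projective, and $\mathcal Z$ is the whole category. Projective presentations show that $H$ is full and essentially surjective. Also $HX=0$ exactly when $x$ is a split epimorphism, that is, when $X\in\operatorname{add}K$.

Let $Y=(Y_1\xrightarrow{y}Y_0)$. By the formula for mapping spectra in $\operatorname{Ar}(\mathcal N)$, the maps $X\to Y[1]$ that vanish on source and target form the group
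$$\frac{\operatorname{Hom}(X_1,Y_0)}{y\operatorname{Hom}(X_1,Y_1)+\operatorname{Hom}(X_0,Y_0)x}=\operatorname{coker}\big(\operatorname{Hom}_\Pi(hX_0,HY)\to\operatorname{Hom}_\Pi(hX_1,HY)\big).$$
On fibers, the class of $g:X_1\to Y_0$ induces, up to sign, the composite
$$\operatorname{fib}x\to X_1\xrightarrow{g}Y_0\to\operatorname{cof}y.$$
This vanishes exactly when $h(\operatorname{fib}x)\to hX_1\to HY$ does. Since $h(\operatorname{fib}x)\to hX_1\to hX_0$ begins a projective resolution of $HX$, we obtain $\mathbb E(X,Y)\cong\operatorname{Ext}^1_\Pi(HX,HY)$. ∎

*Proof of Theorem C.* By Theorem A, $\mathcal H$ has a cluster tilting object if and only if $\operatorname{Ar}(\mathcal N)$ has one. The additive closure of such an object contains all identity arrows, since they are projective. Its source $Z$ therefore satisfies $\mathcal N=\operatorname{add}Z$. Both implications now follow from Proposition 6.2 and Lemma 6.1. ∎

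### 6.3. The puncture

Let $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ be the finite subgroup of type $I$, with averaging idempotent $e$. Put $\bar M=\mathbb C[[a,b]]$ and $\bar R=\bar M^\Gamma$. Then $\mathcal C_I=D_{\mathrm{sg}}(\bar R)$, where $D_{\mathrm{sg}}=D^b/\mathrm{Perf}$. We use the following known facts.

**(F1)** [Bu, Au1] For a complete local Gorenstein isolated singularity of dimension $d$ over $\mathbb C$, the homotopy category of $D_{\mathrm{sg}}$ is the stable category of maximal Cohen–Macaulay modules. It is Hom-finite and $(d-1)$-Calabi–Yau.

**(F2)** (McKay correspondence [Au2, CBH].) We have $\operatorname{End}_{\bar R}(\bar M)=\mathbb C[[a,b]]\rtimes\Gamma$ and $\mathcal C_I=\operatorname{add}\bar M$. The algebra $\Pi=\operatorname{End}_{\mathcal C_I}(\bar M)$ is Morita equivalent to the preprojective algebra of $I$. In particular $|\mathcal C_I|=r$.

**(F3)** [GLS] The preprojective algebra of $I$ has a cluster tilting module $U$ with $|U|=\nu$.

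**(F4)** [CBH, Theorem 0.4 and §1] For central $\lambda\in\mathbb C\Gamma$, let
$$S^\lambda=(\mathbb C\langle a,b\rangle\rtimes\Gamma)/(ab-ba-\lambda).$$
The elements $a^ib^jg$, with $g\in\Gamma$, form a basis. If $\lambda$ has trace zero on the regular representation, then $eS^\lambda e$ is commutative. It is moreover regular if $\lambda$ lies on none of the finitely many root hyperplanes in this trace-zero subspace.

Fix $\lambda$ satisfying both conditions in (F4). Consider the graded algebra
$$A=(\mathbb C\langle a,b\rangle\rtimes\Gamma)[t]/(ab-ba-t\lambda),\qquad\deg a=\deg b=1,\quad\deg t=2.$$
The elements $a^ib^jg$ span $A$ over $\mathbb C[t]$. They are homogeneous and are independent modulo $t-1$, so they form a $\mathbb C[t]$-basis.

Thus $eAe$ is free over $\mathbb C[t]$, with fiber $eS^{z\lambda}e$ at $t=z$. All these fibers are commutative, so $eAe$ is commutative. By the graded Nakayama lemma, $eAe$ is a finitely generated algebra and $Ae$ is a finite module over it. The fibers at $z\ne0$ are regular, and the fiber at $0$ is $\mathbb C[a,b]^\Gamma$. Hence $eAe$ is regular away from the origin.

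Let $R$ and $M$ be the completions of $eAe$ and $Ae$ at the origin. The element $t$ is a nonzerodivisor on both, with $R/t=\bar R$ and $M/t=\bar M$. So $R$ is a three-dimensional Gorenstein isolated singularity, and $M$ is maximal Cohen–Macaulay. Define
$$\mathcal W_I=D_{\mathrm{sg}}(R),\qquad F=\bar R\otimes^{\mathbf L}_R-:\mathcal W_I\to\mathcal C_I.$$

**Proposition 6.3.** *The functor $F$ is spherical and dominant. In the exact structure it induces, $\mathcal W_I$ has a cluster tilting object $T$ with $|T|=\nu+r$.*

*Proof.* **Step 1: the functor.** Derived extension and restriction of scalars along $R\to\bar R$ preserve bounded complexes and perfect complexes. So they induce an adjunction $F\dashv F^R$ on singularity categories. The natural triangle
$$Y\xrightarrow{t}Y\to F^RFY\xrightarrow{d}Y[1]\tag{9}$$
shows that the twist is $[1]$. The cotwist is given by the bimodule $\operatorname{fib}(\bar R\otimes_R^{\mathbf L}\bar R\to\bar R)$. Its only homology is $\operatorname{Tor}_1^R(\bar R,\bar R)\cong\bar R$, so the cotwist is also $[1]$. Thus $F$ is spherical. It is dominant because $FM=\bar M$.

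From (9) we get exact sequences
$$0\to\operatorname{Hom}(X,Y)/t\xrightarrow{F}\operatorname{Hom}(FX,FY)\to\operatorname{Hom}(X,Y[1]).\tag{10}$$
In particular, $\mathbb E(X,Y)=t\operatorname{Hom}(X,Y[1])$.

**Step 2: the object $M$.** We check that $M$ is cluster tilting in the ordinary triangulated sense; compare [BIKR] for related examples.

The completion of $A$ acts on $M$. By (F2), the map $\operatorname{End}_R(M)\to\operatorname{End}_{\bar R}(\bar M)$ is therefore onto. So $t$ acts injectively on the finite length module $\operatorname{Ext}^1_R(M,M)$, which must vanish. Thus $\operatorname{Hom}(M,M[1])=0$.

Put $\Lambda=\operatorname{End}_{\mathcal W_I}(M)$. By (10), $\Lambda/t=\Pi$. Since $t$ acts nilpotently on all Hom spaces of $\mathcal W_I$, we get $|M|=r$ in $\mathcal W_I$.

Suppose $\operatorname{Hom}(M,X[1])=0$. By (F1), also $\operatorname{Hom}(X,M[1])=0$. Factor the identity of $FX$ through some $FM^n$. By (10), both factors lift to maps $X\to M^n\to X$. Their composite is the identity modulo $t$, hence invertible. So $X\in\operatorname{add}M$.

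By [KR, §2.1], the functor $H=\operatorname{Hom}(M,-)$ therefore induces an equivalence from the homotopy category of $\mathcal W_I$, modulo maps factoring through $\operatorname{add}M[1]$, to $\operatorname{mod}\Lambda$.

**Step 3: the relative extensions.** Put $K=M[1]$. Then $\mathbb E(K,X)=t\,HX$, so $\mathcal Z$ consists of the $X$ for which $HX$ is a $\Pi$-module. Hence $H:\mathcal Z\to\operatorname{mod}\Pi$ is full and essentially surjective, and the objects it kills form $\operatorname{add}K$.

Let $X,Y\in\mathcal Z$, and let $W$ be the kernel of $t$ on $H(Y[1])$. Applying $H$ to (9) gives an exact sequence of $\Pi$-modules
$$0\to HY\to\operatorname{Hom}(FM,FY)\to W\to0.$$
Its middle term is projective, hence injective. Since $tHX=0$, every map $HX\to H(Y[1])$ lands in $W$. We obtain surjections
$$\operatorname{Hom}(X,Y[1])\xrightarrow{H}\operatorname{Hom}_\Pi(HX,W)\longrightarrow\operatorname{Ext}^1_\Pi(HX,HY).$$

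By fullness of $H$, the kernel of the composite is $d\circ\operatorname{Hom}(X,F^RFY)+\ker H$. The first summand is the kernel of $t$, by (9). The second is contained in the first: its elements factor through $\operatorname{add}M[1]$, and $t\operatorname{Hom}(M[1],Y[1])=0$. Therefore
$$\operatorname{Ext}^1_\Pi(HX,HY)\cong\operatorname{Hom}(X,Y[1])/\ker t\cong\mathbb E(X,Y).$$
Lemma 6.1 and (F3) now give a cluster tilting object with $\nu+r$ indecomposable summands. ∎

*Proof of Theorem B.* Schobers as in the statement exist, because the local models can be joined by arbitrary linear equivalences along the edges. They satisfy (D) by Proposition 6.3.

Suppose $\mathbf G$ has $n$ trivalent vertices, $p$ vertices of valency 1, and $q$ internal edges. By Proposition 6.2 and (F3), each trivalent stalk has a cluster tilting object with $\nu+2r$ summands; such objects were first obtained in [KL]. By Proposition 6.3, each 1-valent stalk has one with $\nu+r$ summands. Parts 1 and 4 of Theorem A give a cluster tilting object $T\in\mathcal H$ with
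$$|T|=n(\nu+2r)+p(\nu+r)-qr=(n+p)(\nu+r)+(n-q)r.$$
We have $\chi=n-q$. Counting halfedges gives $3n+p=2q+m$, so $n+p=m-2\chi$. Substituting gives $|T|=m(\nu+r)-\chi(2\nu+r)$. ∎

## References

- [AL] R. Anno, T. Logvinenko, *Spherical DG-functors*, J. Eur. Math. Soc. 19 (2017).
- [Au1] M. Auslander, *Functors and morphisms determined by objects*, in Representation Theory of Algebras, Dekker, 1978.
- [Au2] M. Auslander, *Rational singularities and almost split sequences*, Trans. Amer. Math. Soc. 293 (1986).
- [Ba] F. Barbacovi, *On the composition of two spherical twists*, arXiv:2006.06016.
- [BIKR] I. Burban, O. Iyama, B. Keller, I. Reiten, *Cluster tilting for one-dimensional hypersurface singularities*, Adv. Math. 217 (2008).
- [Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay Modules and Tate Cohomology*, Amer. Math. Soc., 2021.
- [C1] M. Christ, *Induction in perverse schobers and cluster tilting theory*, arXiv:2509.01689.
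- [C2] M. Christ, *Cluster theory of topological Fukaya categories. Part II: Higher Teichmüller theory*, arXiv:2510.05925.
- [CBH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).
- [CC] R. Casals, M. Christ, *Categorical Lusztig cycles and weave schobers*, arXiv:2605.22440.
- [FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).
- [GLS] C. Geiss, B. Leclerc, J. Schröer, *Rigid modules over preprojective algebras*, Invent. Math. 165 (2006).
- [IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).
- [KL] B. Keller, M. Liu, *A Higgs category for the cluster variety of triples of flags*, arXiv:2509.04863.
- [KR] B. Keller, I. Reiten, *Cluster-tilted algebras are Gorenstein and stably Calabi–Yau*, Adv. Math. 211 (2007).
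- [Sy] Z. Sylvan, *Orlov and Viterbo functors in partially wrapped Fukaya categories*, arXiv:1908.02317.
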